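\documentclass[11pt]{report}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\bT}{\mathsf{T}}
\newcommand{\qm}{\mathsf{QM}}
\newcommand{\dv}{\mathsf{v}}
\newcommand{\dw}{\mathsf{w}}
\newcommand{\ver}{\mathsf{V}}
\newcommand{\Lb}{\mathscr{L}}
\newcommand{\const}{\mathscr{C}}
\newcommand{\Bg}{\mathcal{B}}
\newcommand{\Ba}{\mathbf{B}}
\newcommand{\Bn}{\overline{\mathbf{B}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\res}{\mathrm{res}}
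\newcommand{\rk}{\operatorname{rk}}
\newcommand{\stab}{\mathrm{Stab}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Exact Wall-Crossing Operators for\\ Exotic Quantum Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Okounkov and Smirnov wrote the quantum difference operator of a Nakajima variety as a product of wall-crossing operators, up to an unknown scalar power series. Dinkins related the exotic versions of this equation, which carry the same scalar, to vertex functions with descendants.

We prove an exact form of this relation for smooth symplectic quotients by a connected reductive group. No scalar appears, and each wall-crossing operator is itself a quasimap count, which we evaluate as a finite sum of rational functions.

For Nakajima varieties we identify these counts with the operators of Okounkov and Smirnov, normalized on the vacuum. This determines the scalar for every quiver and every generic stability condition. It equals $1$ for the standard stability condition, as was conjectured for the Hilbert scheme of points in $\mathbb{C}^2$.
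\end{abstract}

\chapter{Introduction}

This paper is about the $q$-difference equations that govern $K$-theoretic counts of rational curves in symplectic quotients. Our aim is to determine these equations exactly, for every slope.

We begin with a Nakajima variety $X=\cM(\dv,\dw)$, for a quiver with vertex set $I$, Cartan matrix $C$ and stability condition $\theta$. Counting quasimaps from $\mathbb{P}^1$ with one relative and one nonsingular point produces the capping operator $\Psi(z)$. By \cite{O1}, it is the fundamental solution of a system
$$
\Psi(zq^{\Lb})\Lb=\mathbf{M}_{\Lb}(z)\Psi(z),\qquad \Lb\in\mathbb{Z}^I,
$$
where $\Lb$ also denotes multiplication by the corresponding tautological line bundle.

The hyperplanes $\pr{s}{\alpha}\in\mathbb{Z}$, for $0<\alpha\le\dv$, cut $\mathbb{R}^I$ into alcoves. Okounkov and Smirnov \cite{OS} attach to each wall $w$ an element $\Ba_w(z)$ of a quantum group. Suppose a path from an alcove $\nabla$ to $\nabla-\Lb$ crosses the walls $w_1,\dots,w_n$. Put $m_i=1$ if $w_i$ is crossed against the direction of $\theta$ and $m_i=-1$ otherwise, and set $\Ba^\nabla_\Lb=\Ba_{w_n}^{m_n}\cdots\Ba_{w_1}^{m_1}$. The main theorem of \cite{OS} is
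\begin{equation}\label{OSformula}
\mathbf{M}_\Lb(z)=\const_X\,\Lb\,\Ba^{-\nabla_0}_\Lb(z),
\end{equation}
where $\nabla_0$ contains the small positive multiples of $\theta$. The ``constant'' $\const_X$ is a scalar power series in $z$ which is left undetermined. It is conjectured in \cite{OS} to be $1$ for the Hilbert scheme of points in $\mathbb{C}^2$; see \cite[Remark 3.1.17 and Section 5.2]{D}. Later treatments such as \cite{Z1,Z2} still carry an undetermined factor.

Dinkins \cite{D} introduced the exotic equations, in which $-\nabla_0$ is replaced in (\ref{OSformula}) by any alcove $\nabla$. His main theorem \cite[Theorem 1.0.2]{D} states that the fundamental solution is the adjoint $(\Omega^\nabla)^\chi$ of a vertex function with descendants of slope $\nabla$. This statement depends on the unknown constant: it can hold for all alcoves only if $\const_X=1$, and its proof uses a bound on $\const_X$ which is not established there (Remark \ref{gap}). We therefore do not use it.

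We instead construct the wall-crossing operators from quasimap counts. This needs no quantum group, so $X$ may be a smooth symplectic quotient of $T^*N$ by a connected reductive group $G$, as in Section \ref{setting}. Let $\Omega^\nabla$ and $\ver^\nabla$ be the vertex functions with descendants at $0$ and at $\infty$, respectively. For a cocharacter $\lambda$, put
$$
m(\lambda)=\sum_{\chi\in N}|\pr{\chi}{\lambda}|-\sum_{\chi\in\fg}|\pr{\chi}{\lambda}|,
$$
where the sums run over weights with multiplicity.

\begin{Theorem}[Theorems \ref{inverse} and \ref{wallformula}]\label{introA}
Let $X$ be as in Section \ref{setting}.
\begin{enumerate}
\item For every alcove, $\Psi^\nabla:=(\Omega^\nabla)^\chi$ is the inverse of $\ver^\nabla$.
\item For any two alcoves, $\Psi^\nabla(\Psi^{\nabla'})^{-1}$ is the count of quasimaps with descendants at both $0$ and $\infty$. Write $\Bg_w$ for it when a single wall $w$ separates the alcoves and $\theta$ points from $\nabla$ to $\nabla'$. Then
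\begin{equation}\label{exotic}
\Psi^\nabla(zq^\Lb)\Lb=\Lb\,\Bg_{w_n}(z)^{m_n}\cdots\Bg_{w_1}(z)^{m_1}\,\Psi^\nabla(z).
\end{equation}
\item For $s$ in the interior of the wall,
\begin{equation}\label{cones}
\Bg_w(z)=\sum_\sigma\Big(\sum_{\lambda\in\sigma}z^\lambda q^{-\pr{s}{\lambda}}\hbar^{m(\lambda)/2}\Big)\,\mathsf{I}_\sigma .
\end{equation}
Here $\sigma$ runs over finitely many cones of cocharacters, and the operators $\mathsf{I}_\sigma$, given in (\ref{Isigma}), do not depend on $z$ or $q$. In particular, $\Bg_w(z)$ is rational.
\end{enumerate}
\end{Theorem}

Our second result compares the two kinds of wall-crossing operators. Put $\kappa=(C\dv-\dw)/2$. The varieties $\cM(0,\dw)$ are points, and we call their $K$-groups the vacuum lines.

\begin{Theorem}[Lemma \ref{vacuum} and Theorem \ref{comparison}]\label{introB}
Fix any quiver and any generic $\theta$. For each wall there is a unique scalar series $\phi_w(z)$ with constant term $1$ such that, for every $\dw$, the operator $\Ba_w(z)$ acts on the vacuum line by $\phi_w(z\hbar^{-\dw/2})/\phi_w(z\hbar^{\dw/2})$. On every $X=\cM(\dv,\dw)$,
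$$
\Bg_w(z)=\frac{\phi_w(z\hbar^{-\kappa})}{\phi_w(z\hbar^{\kappa})}\,\Ba_w(z),
\qquad\text{and hence}\qquad
\const_X=\prod_{i=1}^n\left(\frac{\phi_{w_i}(z\hbar^{-\kappa})}{\phi_{w_i}(z\hbar^{\kappa})}\right)^{m_i},
$$
where the product is along the path used in (\ref{OSformula}).
\end{Theorem}

Each nonconstant term of $\Ba_w$ is a product of an operator raising $\dv$ and one lowering it, in an order fixed by $\theta$. When all $\theta_i$ have the same sign, one of the two signs makes the lowering operator act first on every wall. We call this the standard stability condition. It is the one giving the normally ordered exponentials of \cite[Section 8]{OS} and \cite[Section 5.2]{D}. In this case $\Ba_w$ fixes the vacuum lines, so $\phi_w=1$.

\begin{Corollary}
For every quiver with the standard stability condition, and all $\dv$ and $\dw$, we have $\const_X=1$ and $\Bg_w=\Ba_w$. For every alcove, $(\Omega^\nabla)^\chi$ solves
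$$
\Psi^\nabla(zq^\Lb)\Lb=\Lb\,\Ba^\nabla_\Lb(z)\,\Psi^\nabla(z).
$$
\end{Corollary}

For other stability conditions the scalar can be nontrivial (Remark \ref{gap}). We do not evaluate the vacuum series $\phi_w$ in closed form for those, but (\ref{cones}) gives the normalized operator in all cases.

Our methods owe much to earlier work. The descendants and the rigidity argument come from Aganagic and Okounkov \cite{AO}, and the idea of applying rigidity after the shift $z\to zq^s$ is from \cite{D}. For general $G$ we use the windows of Halpern-Leistner and Sam \cite{HLS}; elliptic counterparts, with applications to monodromy, are studied in \cite{O2}. Wall-crossing operators appear as $q\to0$ limits in \cite{KS,S2}. Limits in the framing parameters were used in \cite{S1,Z2} to factor capping operators, starting from the algebraic formula. The ratio in Theorem \ref{introB} is analogous to the ratio of Weyl denominators in \cite{EV}. For an algebraic construction of $\Ba_w$ for more general quantum loop groups, see \cite{Z3}.

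Chapter 2 sets up the quasimap counts and their localization formula. Chapter 3 proves Theorem \ref{introA}. Chapter 4 factors $\det\ver^\nabla$ under a splitting of the framing. Chapter 5 compares this with the coproduct of $\Ba_w$ and proves Theorem \ref{introB} by a divisibility argument.

\chapter{Symplectic Quotients, Windows, and Quasimap Counts}

We first fix the geometry and derive the localization formula used throughout.

\section{Symplectic quotients}\label{setting}

Let $G$ be a connected complex reductive group with maximal torus $H$, and let $\fg\supset\mathfrak{h}$ be their Lie algebras. Let $\bT$ be a torus with a character $\hbar^{1/2}$, and let $N$ be a representation of $G\times\bT$. Put
$$
M=N\oplus\hbar^{-1}N^*,\qquad E=\hbar^{-1}\fg^*,\qquad \mathbb{T}=M-E-\fg,\qquad \delta=\det N .
$$
Let $Z$ be the derived zero locus of the moment map $M\to E$, and let $\fX=[Z/G]$. Fix a character $\theta$ of $G$. We assume:
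\begin{itemize}
\item some one-parameter subgroup of $\bT$ acts on $M$ with positive weights;
\item $\theta$ lies in no proper subspace spanned by $H$-weights of $N\oplus\fg$;
\item $G$ acts freely on the semistable locus $M^{ss}$.
\end{itemize}
Then $i:X=Z^{ss}/G\hookrightarrow Y=M^{ss}/G$ is an embedding of smooth varieties. The tangent class of $X$ is $\mathbb{T}$, and we use the polarization $N-\fg$.

Let $\mathbb{F}$ be the fraction field of $K_\bT(pt)$. Let $K(X)$ be $K_\bT(X)\otimes\mathbb{F}$ modulo the radical of the pairing $(\alpha,\beta)_X=\chi(X,\alpha\otimes\beta)$. It is finite dimensional because $X^\bT$ is projective. We write $A^\chi$ for the adjoint of an operator $A$. For a virtual representation $U$, put
$$
e(U)=\prod_{\chi\in U}(1-\chi^{-1}).
$$
In such products, weights of negative multiplicity contribute to the denominator.

Nakajima varieties satisfy these assumptions. We let $\bT$ scale the framings, the edges and the symplectic form, and we move $\theta$ within its chamber so that $\pr{\theta}{\alpha}\neq0$ for $0<\alpha\le\dv$. In this case the radical is zero and tautological classes span $K(X)$ \cite{MN}. So a class $\alpha\in K(X)$ is determined by $i_*\alpha$, and limits and bounds may be checked after applying $i_*$.

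\section{Descendant insertions}

A \emph{descendant} is an $\mathbb{F}$-linear combination $F$ of classes of $\bT$-equivariant bounded coherent complexes on $\fX$. Its pushforward to $[M/G]$ is a Weyl invariant Laurent polynomial $\bs_F(x)$, $x\in H$. In the notation of \cite{AO,D}, $F$ is the insertion $\bs_F/\Delta_\hbar$, where $\Delta_\hbar=e(E)$.

The Newton polytope of $e(N)$ in the variables $x$ is the zonotope
$$
\Sigma=\sum_{\chi\in N}[-\chi,0].
$$
Slopes are elements $s\in\mathrm{char}(G)\otimes\mathbb{R}$. Alcoves are cut out by the hyperplanes $\pr{s}{\lambda}\in\mathbb{Z}$, where $\lambda$ is a primitive normal to a facet of $\Sigma$. These hyperplanes are transverse to $\theta$, and the set of lattice points of $s+\Sigma$ is constant on each alcove. For a quiver, each such $\lambda$ is up to sign a vector of zeros and ones, so we may and do use the finer arrangement of Chapter 1.

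\begin{Definition}
A descendant has \emph{slope $\nabla$} if it is a combination of complexes whose pushforwards to $M$ have finite resolutions by bundles $U\otimes\mathcal{O}_M$ with all $H$-weights of $U$ in $s+\Sigma$, for $s\in\nabla$. It has \emph{opposite slope $\nabla$} if the same holds with $-(s+\Sigma)$.
\end{Definition}

\begin{Proposition}[\cite{HLS}, Theorem 3.2 and Section 5]\label{lifts}
For every alcove $\nabla$, each class in $K(X)$ is the restriction of a descendant of slope $\nabla$, and also of a descendant of opposite slope $\nabla$.
\end{Proposition}

In \cite{HLS} this is essential surjectivity for the window of $M\oplus\fg$, whose polytope is a translate of $\Sigma$. The window is carried to $\fX$ by dimensional reduction, under which restriction to $M\times0$ becomes pushforward to $M$. These constructions are $\bT$-equivariant.

\section{Quasimap counts}

Let $\qm^d$ be the space of stable quasimaps of degree $d$ from a parametrized $\mathbb{P}^1$ to $X$. It is proper over the affine quotient $X_0$, and it is empty unless $d=0$ or $\pr{\theta}{d}>0$ \cite{CKM}. Series in $z$ are completed with respect to $\pr{\theta}{d}$, and a subscript $d$ denotes the coefficient of $z^d$. The torus $\mathbb{C}^\times_q$ acts so that the fiber at $\infty$ of a degree $n$ line bundle is $q^{-n}$ times its fiber at $0$.

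For a quasimap $f$, the complex $f^*[\fg\to M\to E]$ is generically a vector bundle in degree zero. Its cohomology sheaf in degree $-1$ therefore vanishes, and the one in degree $1$ is torsion. So any twist of it by a line bundle has hypercohomology only in degrees $0$ and $1$. It follows that $\ev_0,\ev_\infty:\qm^d\to\fX$ and $(\ev_0,\ev_\infty)$ are quasi-smooth, and descendants can be pulled back along them. For one point this is the integrality mechanism of \cite{AO}. The pullback of $\mathcal{O}_\fX$ is the virtual structure sheaf.

We symmetrize as in \cite[Section 6.1]{O1}, using
$$
\mathscr{K}=(-1)^{\pr{\delta}{d}}\left(\frac{\det\mathbb{T}}{\det T_{\mathrm{vir}}}\cdot\frac{\delta_\infty}{\delta_0}\right)^{1/2}.
$$
Here $\det\mathbb{T}$ is a constant which normalizes the degree zero term. The sign is the shift of $z$ by the canonical theta characteristic, which is also in force in \cite{OS}.

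\begin{Definition}
For descendants $F'$ and $F$, let
\begin{align*}
\ver(F)&=\sum_dz^d\,\ev_{0,*}\big(\qm^d_{\mathrm{ns}\,0},\ \mathscr{K}\otimes\ev_\infty^*F\big),\\
\Omega(F')&=\sum_dz^d\,\ev_{\infty,*}\big(\qm^d_{\mathrm{ns}\,\infty},\ \mathscr{K}\otimes\ev_0^*F'\big),\\
\langle\!\langle F',F\rangle\!\rangle&=\sum_dz^d\,\chi\big(\qm^d,\ \mathscr{K}\otimes(\ev_0,\ev_\infty)^*(F'\boxtimes F)\big).
\end{align*}
The subscript ``ns'' imposes nonsingularity at a point, and the first two pushforwards are defined by $\mathbb{C}^\times_q$-localization.
\end{Definition}

The coefficients of $\langle\!\langle F',F\rangle\!\rangle$ lie in $\mathbb{F}[q^{\pm1}]$, because $\qm^d$ is proper over $X_0$ and $\mathbb{C}^\times_q$ acts trivially on $X_0$.

\section{Localization}

For a cocharacter $\lambda$ of $H$, superscripts such as $\ge0$ select $\lambda$-weights, and $z^\lambda$ denotes $z$ raised to the degree of $\lambda$. Let $P_\lambda\supset L_\lambda$ be the parabolic and Levi subgroups with Lie algebras $\fg^{\ge0}\supset\fg^0$. Let $Z^{\ge0}$ and $Z^0$ be the derived zero loci of $M^{\ge0}\to E^{\ge0}$ and $M^0\to E^0$. There are maps
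$$
X\xleftarrow{\ p_\lambda\ }\Phi_\lambda:=(Z^{\ge0})^{ss}/P_\lambda\xrightarrow{\ \pi_\lambda\ }[Z^0/L_\lambda],
$$
with $p_\lambda$ proper and $\pi_\lambda$ quasi-smooth.

Push a descendant $F$ forward to $M$ and take its derived restriction to $M^0$. The result is supported on $Z^0$. Let $\res^k_\lambda F$ be the class on $[Z^0/L_\lambda]$ of its part of $\lambda$-weight $k$.

For a weight $\chi$, write $n=\pr{\chi}{\lambda}$. If $n\ne0$, let $\bar\chi$ be whichever of $\chi$ and $\hbar^{-1}\chi^{-1}$ has negative $\lambda$-weight. Write $(y)_n=(y;q)_n$ for the $q$-Pochhammer symbol, $n\in\mathbb{Z}$, and put
\begin{equation}\label{Adef}
A_\lambda=\prod_{\substack{\chi\in\fg\\ n\ne0}}\frac{1}{1-\hbar\chi q^{-n}}\ \prod_{\substack{\chi\in N-\fg\\ n\ne0}}\left(-\bar\chi\,\hbar^{|n|/2}q^{\max(-n,0)}\frac{(q\bar\chi)_{|n|-1}}{(q\hbar\bar\chi)_{|n|}}\right).
\end{equation}

\begin{Lemma}\label{localization}
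We have $\langle\!\langle F',F\rangle\!\rangle=(\Omega(F'),\ver(F))_X$ and
\begin{equation}\label{loc}
\ver(F)=\sum_{\lambda\ \mathrm{dominant}}z^\lambda\,p_{\lambda,*}\Big(A_\lambda\sum_kq^{-k}\,\pi_\lambda^*\res^k_\lambda F\Big).
\end{equation}
\end{Lemma}

\begin{proof}
A $\mathbb{C}^\times_q$-fixed quasimap nonsingular at $0$ has underlying bundle $\mathcal{O}(1)^\lambda$ for a unique dominant $\lambda$. Its section is determined by its value at $0$, which lies in $M^{\ge0}$. Thus the fixed locus is $\bigsqcup\Phi_\lambda$. On it, $\ev_0=p_\lambda$ and $\ev_\infty$ factors through $\pi_\lambda$, with $\mathbb{C}^\times_q$ acting at $\infty$ through $\lambda^{-1}$.

A weight $\chi$ of $\mathbb{T}$ contributes $\chi(1-q^{-n})/(q-1)$ to $T_{\mathrm{vir}}-TX$. So for $\chi\in N-\fg$, the pair $\chi,\hbar^{-1}\chi^{-1}$ contributes
\begin{equation}\label{pair}
\hbar^{n/2}\frac{(\hbar^{-1}\chi^{-1})_n}{(q\chi^{-1})_n}
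\end{equation}
to $\mathscr{K}/e(T_{\mathrm{vir}}-TX)$. For $n\neq0$, the $q$-fixed part of the pair's contribution to $T_{\mathrm{vir}}-TX$ is $-\bar\chi$. It does not belong to the virtual normal bundle, so (\ref{pair}) must be divided by $e(\bar\chi)$. This gives the second product in (\ref{Adef}).

It remains to treat the insertion. By equivariant resolution of singularities and noetherian induction, we may assume $F=g_*\mathcal{E}$, where $g:Z'\to Z$ is projective and equivariant, $Z'$ is smooth, and $\mathcal{E}$ is a vector bundle. By base change, the count may be done on $\qm\times_\fX[Z'/G]$. This space is quasi-smooth, so virtual localization \cite{Qu} applies.

Let $\nu$ be the normal bundle of the $\lambda$-fixed locus in $Z'$. The base change adds $\nu-M^{\ne0}+E^{\ne0}$, taken at $\infty$, to the virtual normal bundle. Ordinary localization for $g$ gives
$$
g_*\big(\mathcal{E}/e(\nu)\big)=e(M^{\ne0})^{-1}\sum_kq^{-k}\res^k_\lambda F .
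$$
Hence the insertion contributes $\sum_kq^{-k}\pi_\lambda^*\res^k_\lambda F$, divided by the value of $e(E^{\ne0})$ at $\infty$. This denominator gives the first product in (\ref{Adef}), which proves (\ref{loc}).

Without a nonsingularity condition, the fixed locus is the union of the fiber products $\Phi_{\lambda'}\times_X\Phi_\lambda$. The virtual normal bundle and $\mathscr{K}$ split into contributions from $0$ and $\infty$. Applying the same argument at both points gives the first assertion.
\end{proof}

After pushforward to $Y$, the formula involves only the polynomial $\bs_F$. Put
$$
D=e(N+E-\fg/\mathfrak{h}),\qquad \rho_n(\chi)=\hbar^{n/2}\frac{(\hbar^{-1}\chi^{-1})_n}{(\chi^{-1})_n}.
$$

\begin{Lemma}\label{polynomial}
With $\lambda$ running over all cocharacters of $H$,
\begin{align}
i_*\ver(F)&=\sum_\lambda z^\lambda\,\bs_F(xq^{-\lambda})\,A_\lambda\,\frac{e(M^{<0})\,e(E^{>0})}{e(\fg^{<0})}\label{poly1}\\
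&=D(x)\sum_\lambda z^\lambda\,\frac{\bs_F}{D}(xq^{-\lambda})\prod_{\chi\in N-\fg}\rho_{\pr{\chi}{\lambda}}(\chi).\label{poly2}
\end{align}
The sum over each Weyl orbit has only $q$-dependent binomials in its denominator, and it is evaluated on the tautological bundles of $Y$.
\end{Lemma}

\begin{proof}
Embed $\Phi_\lambda$ in the flag bundle $M^{ss}/P_\lambda$ over $Y$. By the Koszul resolution, $\sum_kq^{-k}\pi_\lambda^*\res^k_\lambda F$ pushes forward to $\bs_F(xq^{-\lambda})e(M^{<0})e(E^{>0})$. Pushforward along the flag bundle is the sum over the Weyl orbit with denominator $e(\fg^{<0})$. This gives (\ref{poly1}). The fraction in (\ref{poly1}) equals $e(\mathbb{T}^{<0})e(E^{\ne0})$, and (\ref{pair}) equals $\rho_n(\chi)e(\chi)/e(\chi q^{-n})$. This gives (\ref{poly2}).
\end{proof}

\chapter{Exotic Equations and Geometric Wall-Crossing Operators}

In this chapter we prove Theorem \ref{introA}. Everything follows from the behavior of (\ref{loc}) at $q=0$ and $q=\infty$.

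\section{Solutions of exotic difference equations}

Put $\cN_\lambda=M^{<0}-\fg^{<0}$, and let $k_-\le k_+$ be the extreme values of $\pr{\cdot}{\lambda}$ on $\Sigma$:
$$
k_+=\sum_{\chi\in N}\max(-n,0),\qquad k_-=-\sum_{\chi\in N}\max(n,0).
$$
At both $q=0$ and $q=\infty$, the powers of $q$ contributed by roots to the two products in (\ref{Adef}) cancel. Reading off the leading terms gives
\begin{equation}\label{asym}
\begin{aligned}
A_\lambda&=q^{k_+}\big((-1)^{\rk\cN_\lambda}\,\hbar^{m(\lambda)/2}\det\cN_\lambda+O(q)\big)&&\text{as } q\to0,\\
A_\lambda&=O(q^{k_-})&&\text{as } q\to\infty.
\end{aligned}
\end{equation}

\begin{Lemma}\label{bounds}
Let $F$ have slope $\nabla$ and let $F'$ have opposite slope $\nabla$. For every $s$ in the closure of $\nabla$, both $q^{\pr{s}{d}}\ver_d(F)$ and $q^{\pr{s}{d}}\Omega_d(F')$ are bounded as $q\to0$ and as $q\to\infty$.

For a Nakajima variety, it is enough that the exponents of $\bs_F$ lie in $s+\Sigma$ and those of $\bs_{F'}$ lie in $-(s+\Sigma)$, for $s\in\nabla$.
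\end{Lemma}

\begin{proof}
The class $\res^k_\lambda F$ vanishes unless $k_-\le k-\pr{s}{\lambda}\le k_+$. The bound for $\ver$ now follows from (\ref{loc}) and (\ref{asym}). For the last statement, use (\ref{poly1}) in place of (\ref{loc}). Exchanging $0$ and $\infty$ inverts $q$ and replaces $N$ by $\hbar^{-1}N^*$, hence $\Sigma$ by $-\Sigma$. This gives the bounds for $\Omega$.
\end{proof}

By Proposition \ref{lifts}, we can choose linear lifts $\alpha\mapsto F^\nabla_\alpha$ and $\alpha\mapsto F^\nabla_{\mathrm{opp},\alpha}$ from $K(X)$ to descendants of slope $\nabla$ and of opposite slope $\nabla$. Define
$$
\ver^\nabla(\alpha)=\ver(F^\nabla_\alpha),\qquad\Omega^\nabla(\alpha)=\Omega(F^\nabla_{\mathrm{opp},\alpha}),\qquad\Psi^\nabla=(\Omega^\nabla)^\chi .
$$

\begin{Theorem}\label{inverse}
These operators do not depend on the lifts, and $\Psi^\nabla\ver^\nabla=1$. For any two alcoves,
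\begin{equation}\label{twopoint}
\big(\alpha,\Psi^\nabla(\Psi^{\nabla'})^{-1}\beta\big)_X=\langle\!\langle F^\nabla_{\mathrm{opp},\alpha},F^{\nabla'}_\beta\rangle\!\rangle .
\end{equation}
For every character $\Lb$ of $G$, the operator $\Psi^\nabla$ satisfies (\ref{exotic}).
\end{Theorem}

\begin{proof}
Let $F'$ and $F$ satisfy the bounds of Lemma \ref{bounds}. By Lemma \ref{localization}, $q^{\pr{s}{d}}\langle\!\langle F',F\rangle\!\rangle_d$ is bounded at $q=0$ and $q=\infty$. So the Laurent polynomial $\langle\!\langle F',F\rangle\!\rangle_d$ is a multiple of $q^{-\pr{s}{d}}$ by an element of $\mathbb{F}$, for every $s\in\nabla$. Since $\nabla$ is open, it vanishes for $d\ne0$. Thus
$$
(\Omega(F'),\ver(F))_X=(F'|_X,F|_X)_X .
$$
This gives $\Psi^\nabla\ver^\nabla=1$. It also gives
\begin{equation}\label{anylift}
\ver(F)=\ver^\nabla(F|_X),\qquad\Omega(F')=\Omega^\nabla(F'|_X)
\end{equation}
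for all such $F$ and $F'$, which proves independence of the lifts. Equation (\ref{twopoint}) is now Lemma \ref{localization}.

Tensoring by $\Lb$ shifts the slope of a descendant by $\Lb$, and (\ref{loc}) shows that $\ver(\Lb\otimes F)(z)=\Lb\,\ver(F)(zq^{-\Lb})$. Hence $\ver^{\nabla-\Lb}(z)=\Lb^{-1}\ver^\nabla(zq^\Lb)\Lb$. Inverting gives
\begin{equation}\label{periodic}
\Psi^\nabla(zq^\Lb)\Lb=\Lb\,\Psi^{\nabla-\Lb}(z).
\end{equation}
The product in (\ref{exotic}) telescopes to $\Psi^{\nabla-\Lb}(\Psi^\nabla)^{-1}$, so (\ref{exotic}) follows.
\end{proof}

For a Nakajima variety, the descendants built from stable envelopes in \cite{AO,D} satisfy the last condition of Lemma \ref{bounds}; see \cite[Proposition 2]{AO} and \cite[Proposition 3.2.10]{D}. By (\ref{anylift}), our $\ver^\nabla$ and $\Omega^\nabla$ are therefore those of \cite{D}. In this notation, the main theorem of \cite{AO} reads as follows.

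\begin{Proposition}[\cite{AO}, Theorem 1]\label{capping}
The capping operator of a Nakajima variety is $\Psi=\Psi^{-\nabla_0}$.
\end{Proposition}

\section{A formula for the wall-crossing operators}

Let $\nabla$ and $\nabla'$ be adjacent along $w$, with $\theta$ pointing from $\nabla$ to $\nabla'$. Then $\Bg_w=\Psi^\nabla\ver^{\nabla'}$. Fix $s$ in the relative interior of their common facet.

The weights of $N\oplus\fg$ cut the dominant chamber into finitely many relatively open cones $\sigma$. We keep those for which $(M^{\ge0})^{ss}$ is nonempty. For a cocharacter $\lambda\in\sigma$, define
\begin{equation}\label{Isigma}
\mathsf{I}_\sigma(\alpha)=(-1)^{\rk\cN_\lambda}\,p_{\lambda,*}\Big(\det\cN_\lambda\otimes\pi_\lambda^*\,\res_\lambda^{\pr{s}{\lambda}+k_+}F^{\nabla'}_\alpha\Big).
\end{equation}
This does not depend on $\lambda\in\sigma$. Indeed, the spaces and maps depend only on $\sigma$. The restriction keeps those terms of a resolution whose weights lie on the face of $s+\Sigma$ where $\lambda$ is maximal, and this face also depends only on $\sigma$. For $\sigma=\{0\}$ we get the identity.

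\begin{Theorem}\label{wallformula}
Formula (\ref{cones}) holds. The operator $\Bg_w(z)$ is rational, and its poles in the torus of K\"ahler parameters lie on the divisors
$$
z^\lambda q^{-\pr{s}{\lambda}}\hbar^{m(\lambda)/2}=1,
$$
where $\lambda$ is the primitive generator of a ray of one of the cones $\bar\sigma$.
\end{Theorem}

\begin{proof}
By (\ref{twopoint}), the coefficients of $\Bg_w$ are Laurent polynomials in $q$. Since $s$ lies in the closure of both alcoves, Lemma \ref{bounds} shows that the coefficients of $\Bg_w(zq^s)$ are bounded at $q=0$ and $q=\infty$. So they do not depend on $q$.

For small $\epsilon>0$ we have $s-\epsilon\theta\in\nabla$, so $q^{\pr{s}{d}}\Omega^\nabla_d=O(q^{\epsilon\pr{\theta}{d}})$. Thus $\Psi^\nabla(zq^s)\to1$ as $q\to0$, and
$$
\Bg_w(zq^s)=\lim_{q\to0}\ver^{\nabla'}(zq^s).
$$
By (\ref{asym}), only the terms of (\ref{loc}) with $k=\pr{s}{\lambda}+k_+$ survive in this limit. A cocharacter $\lambda\in\sigma$ contributes $z^\lambda\hbar^{m(\lambda)/2}\mathsf{I}_\sigma$. This proves (\ref{cones}).

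By the Hilbert--Mumford criterion, $\theta$ is positive on $\bar\sigma\setminus\{0\}$. Also, $m$ is linear on $\bar\sigma$. So the inner sum in (\ref{cones}) is a specialization of the lattice point generating function of a pointed rational cone. It is rational, with one denominator factor for each ray.
\end{proof}

For a Nakajima variety, a ray has degree $\pm\beta$ with $0<\beta\le\dv$, and $m(\lambda)=\beta\cdot\dw-\beta\cdot C(\dv-\beta)$.

\begin{Example}\label{projective}
Let $X=\cM(1,n)=T^*\mathbb{P}^{n-1}$, with $N=\sum_jx/a_j$ and $\theta=x$. The classes $1,x^{-1},\dots,x^{1-n}$ have slope $(0,1)$. The operator for the wall $s=0$ fixes all of them but the first, and
$$
\Bg_0(z)\,1=1+\frac{z\hbar^{n/2}}{1-z\hbar^{n/2}}\prod_{j=1}^n\Big(1-\frac{a_j}{\hbar x}\Big).
$$
For $n=1$ this is the scalar $(1-z\hbar^{-1/2})/(1-z\hbar^{1/2})$.
\end{Example}

\chapter{Factorization for Quiver Varieties}

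From now on $X=\cM(\dv,\dw)$ is a Nakajima variety. In this chapter we compute the behavior of $\det\ver^\nabla$ when the framing splits.

\section{Products of descendants}

Write $\dw=\dw'+\dw''$, and multiply the framing parameters of the second summand by a new variable $u$. The fixed locus of $\mathbb{C}^\times_u$ is the union of the varieties
$$
X_\beta=X'_\beta\times X''_\beta=\cM(\dv-\beta,\dw')\times\cM(\beta,\dw''),\qquad0\le\beta\le\dv .
$$
On $X_\beta$, the Chern roots become $x=(x',ux'')$. In this chapter the superscripts $+$, $-$ and $\ne0$ refer to the degree in $u$ after this substitution. Primes and double primes mark the data of the two factors, such as $\kappa'$ and $\kappa''$. An alcove for $X$ lies in a unique alcove for each factor, which we denote by the same letter.

For descendants $F'$ and $F''$ of the two factors, let $F'*F''$ be their Hall product, as in \cite{YZ}. That is, pull $F'\boxtimes F''$ back to the attracting stack and push it forward to $\fX$. As in Lemma \ref{polynomial}, its polynomial is the symmetrization of $\bs_{F'}\bs_{F''}\,e(M^-)e(E^+)/e(\fg^-)$. Now
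$$
M^-=N^-+\hbar^{-1}(N^+)^*,\qquad E^+=\hbar^{-1}(\fg^-)^*.
$$
So, after including a sign and a character of the Levi subgroup in the definition,
\begin{equation}\label{shuffle}
\frac{\bs_{F'*F''}}{e(N)}(x)=\sum_{x=y'\sqcup y''}\frac{\bs_{F'}}{e(N')}(y')\ \frac{\bs_{F''}}{e(N'')}(y''/u)\ \frac{e(\hbar N^+)\,e(\hbar\fg^-)}{e(N^+)\,e(\fg^-)} .
\end{equation}
The sum is over all divisions of the Chern roots into sets of sizes $\dv-\beta$ and $\beta$. In each term, $\pm$ refers to that division.

\begin{Lemma}\label{product}
Let $F'$ and $F''$ have slope $\nabla$, and let $s\in\nabla$. Then the exponents of $\bs_{F'*F''}$ lie in $s+\Sigma$. If $x=(x',ux'')$ with $x''$ of size $\gamma$, then as $u^{\pm1}\to\infty$,
$$
u^{\pr{s}{\beta-\gamma}}\,\frac{\bs_{F'*F''}}{D}(x)\longrightarrow
\begin{cases}
c_\beta^\pm\,\dfrac{\bs_{F'}}{D'}(x')\,\dfrac{\bs_{F''}}{D''}(x'')&\text{if }\gamma=\beta,\\[2mm]
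0&\text{otherwise,}
\end{cases}
$$
where $c^\pm_\beta$ is a power of $\hbar$ which does not depend on $F'$ or $F''$.
\end{Lemma}

\begin{proof}
A Laurent polynomial $\bs$ has exponents in $s+\Sigma$ exactly when $x^{-s}\bs/e(N)$ is bounded at both ends of a generic translate of every one-parameter subgroup of $H$. The last factor of (\ref{shuffle}) is bounded at all such ends. This proves the first claim.

Consider a term of (\ref{shuffle}). Let $a\in\mathbb{N}^I$ count the roots $ux''$ placed in $y'$, and let $b\in\mathbb{N}^I$ count the roots $x'$ placed in $y''$. Then $\gamma-\beta=a-b$. For any $s',s''\in\nabla$, the term is $O(u^{\pr{s'}{a}-\pr{s''}{b}})$. After multiplication by $u^{\pr{s}{\beta-\gamma}}$, it is
$$
O\big(u^{\pr{s'-s}{a}-\pr{s''-s}{b}}\big).
$$
We may move $s'$ and $s''$ independently near $s$, so this tends to zero unless $a=b=0$.

If $a=b=0$, the last factor of (\ref{shuffle}) tends to a power of $\hbar$. So does $e(\fg^{\ne0})/e(E^{\ne0})$, which is the extra factor that appears on replacing $e(N)$ by $D$.
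\end{proof}

\section{The determinant of the vertex}

\begin{Theorem}\label{determinant}
For every alcove $\nabla$, coefficientwise in $z$,
$$
\lim_{u^{\pm1}\to\infty}\det\ver^\nabla_X(z)=\prod_\beta\det\Big(\ver^\nabla_{X'_\beta}(z\hbar^{\pm\kappa''})\otimes\ver^\nabla_{X''_\beta}(z\hbar^{\mp\kappa'})\Big).
$$
\end{Theorem}

\begin{proof}
Fix $s\in\nabla$. Define an operator $U(z)$ on $\bigoplus_\beta K(X'_\beta)\otimes K(X''_\beta)$ by its blocks
$$
U_{\gamma\beta}(z)(\alpha'\otimes\alpha'')=u^{\pr{s}{\beta-\gamma}}\,\frac{\ver(F^\nabla_{\alpha'}*F^\nabla_{\alpha''})|_{X_\gamma}}{e\big((N-\fg)^{\ne0}\big)|_{X_\gamma}} .
$$
By Lemmas \ref{product} and \ref{bounds}, equation (\ref{anylift}) applies to $F=F^\nabla_{\alpha'}*F^\nabla_{\alpha''}$. So $U(z)$ is $\ver^\nabla_X(z)$ composed on each side with a map independent of $z$. By localization, these maps are between spaces of equal dimension. Hence
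\begin{equation}\label{detU}
\det U(z)=\det U(0)\,\det\ver^\nabla_X(z).
\end{equation}

Let $i_\gamma:X_\gamma\to Y_\gamma$ be the embedding into the corresponding fixed component of $Y$. The excess intersection formula gives $(i_*\xi)|_{Y_\gamma}=e(E^{\ne0})\,i_{\gamma,*}(\xi|_{X_\gamma})$. So by (\ref{poly2}),
$$
i_{\gamma,*}U_{\gamma\beta}(z)(\alpha'\otimes\alpha'')=D'(x')D''(x'')\sum_\lambda z^\lambda\,u^{\pr{s}{\beta-\gamma}}\,\frac{\bs_F}{D}(xq^{-\lambda})\prod_{\chi\in N-\fg}\rho_{\pr{\chi}{\lambda}}(\chi).
$$
Finitely many Weyl orbits contribute in each degree. Expansion in $u^{\mp1}$ commutes with evaluation on $Y_\gamma$, so we may take the limit in the rational functions.

Lemma \ref{product} gives the limit of the factor containing $\bs_F$. The function $\rho_n(\chi)$ tends to $\hbar^{n/2}$ as $\chi\to\infty$ and to $\hbar^{-n/2}$ as $\chi\to0$. So the factors $\rho_n$ which involve $u$ have product tending to $\hbar^{\pm\pr{\det\mathbb{T}^+}{\lambda}/2}$. Let $V'_j,V''_j$ be the tautological spaces and $W'_j,W''_j$ the framing spaces. As a representation of $H$,
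$$
\mathbb{T}^+=\sum_j\big(\mathrm{Hom}(W'_j,V''_j)+\mathrm{Hom}(V'_j,W''_j)\big)-\sum_{j,k}C_{jk}\,\mathrm{Hom}(V'_j,V''_k).
$$
If $\lambda$ has degrees $d'$ and $d''$ in the two factors, this gives $\pr{\det\mathbb{T}^+}{\lambda}/2=d'\cdot\kappa''-d''\cdot\kappa'$.

The remaining factors form (\ref{poly2}) for $X_\gamma$. Therefore $U(z)$ tends to the block diagonal operator with blocks
$$
c_\beta^\pm\ \ver^\nabla_{X'_\beta}(z\hbar^{\pm\kappa''})\otimes\ver^\nabla_{X''_\beta}(z\hbar^{\mp\kappa'}).
$$
In particular $\det U(0)$ has a nonzero limit, and the theorem follows from (\ref{detU}).
\end{proof}

\chapter{The Okounkov--Smirnov Constant}

We now compare $\Bg_w$ with $\Ba_w$. Their determinants factor in the same way, and integrality then leaves no room for a scalar.

\section{Algebraic wall-crossing operators}

We use the following properties of $\Ba_w$. Parts (1) and (3) are also recalled in \cite[Section 3.1]{D}, where (3) is Theorem 3.1.15. Part (2) is the coproduct formula of \cite[Section 5]{OS}, written for the two orders of the tensor factors.

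\begin{Proposition}[\cite{OS}]\label{OSfacts}\
\begin{enumerate}
\item The series $\Ba_w(z)$ has constant term $1$, and its coefficients act on the nonlocalized equivariant $K$-theory of every $\cM(\dv,\dw)$. For every $s\in w$, the series $\Ba_w(zq^s)$ does not depend on $q$.
\item Let $\dw=\dw'+\dw''$. For the two chambers of $\mathbb{C}^\times_u$, suitably labeled, and a slope adjacent to $w$,
$$
\stab_\pm^{-1}\,\Ba_w(z)\,\stab_\pm=J_\pm(z)\,\big(\Ba_w(z\hbar^{\pm\kappa''})\otimes\Ba_w(z\hbar^{\mp\kappa'})\big)\,J'_\pm(z).
$$
Here $J_\pm$ and $J'_\pm$ are the unipotent block triangular solutions of the ABRR equations. They equal $1$ wherever the wall $R$-matrices do.
\item Formula (\ref{OSformula}) holds with $\const_X\in K_{\bT\times\mathbb{C}^\times_q}(pt)[[z]]$.
\end{enumerate}
\end{Proposition}

We call a scalar series \emph{integral} if it lies in the ring in (3). Its coefficients are then Laurent polynomials over $\mathbb{Z}$.

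\begin{Lemma}\label{vacuum}
There is a unique series $\phi_w(z)$ with constant term $1$ such that $\Ba_w(z)$ acts on $K(\cM(0,\dw))$ by $\phi_w(z\hbar^{-\dw/2})/\phi_w(z\hbar^{\dw/2})$ for all $\dw$. The operators
$$
\Bn_w(z)=\frac{\phi_w(z\hbar^{-\kappa})}{\phi_w(z\hbar^\kappa)}\,\Ba_w(z)
$$
fix the vacuum lines and satisfy all of Proposition \ref{OSfacts}, with a different integral scalar in (3).
\end{Lemma}

\begin{proof}
Let $\ell_d(\dw)$ be the coefficient of $z^d$ in the logarithm of the vacuum eigenvalue. Comparing the two signs in (2) for $\dv=0$ gives
$$
\ell_d(\dw')\big(\hbar^{-d\cdot\dw''/2}-\hbar^{d\cdot\dw''/2}\big)=\ell_d(\dw'')\big(\hbar^{-d\cdot\dw'/2}-\hbar^{d\cdot\dw'/2}\big).
$$
So for $d\neq0$ we have $\ell_d(\dw)=f_d\,(\hbar^{-d\cdot\dw/2}-\hbar^{d\cdot\dw/2})$ for a unique $f_d$, which depends neither on $\dw$ nor on the framing parameters. Take $\phi_w=\exp\sum_df_dz^d$.

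Since $2\kappa\in\mathbb{Z}^I$, the prefactor in $\Bn_w$ is a product of shifts of vacuum eigenvalues and their inverses. It is therefore integral, and (1) and (3) are preserved. Since $\kappa=\kappa'+\kappa''$, the prefactors of the two tensor factors in (2) multiply to the prefactor for $X$. So (2) is preserved.
\end{proof}

\begin{Lemma}\label{extra}
If $w$ is not contained in a hyperplane $\pr{s}{\alpha}\in\mathbb{Z}$ with $0<\alpha\le\dv$, then $\Bn_w=1$ on $K(\cM(\dv,\dw'))$ for every $\dw'$.
\end{Lemma}

\begin{proof}
Take any $\dw''$. The stable envelopes of $\cM(\dv,\dw'+\dw'')$ do not change across $w$, so $J_\pm=J'_\pm=1$. By (2), the operator $R=\stab_-^{-1}\stab_+$ intertwines the two block diagonal operators $\Bn_w(z\hbar^{\pm\kappa''})\otimes\Bn_w(z\hbar^{\mp\kappa'})$.

The component $\cM(\dv,\dw')\times\cM(0,\dw'')$ is extreme in the attracting order. By triangularity, the corresponding diagonal block of $R$ or of $R^{-1}$ is the ratio of the diagonal terms of the two stable envelopes. This ratio tends to a nonzero scalar as $u\to\infty$. Hence $\Bn_w(z\hbar^{\dw''/2})=\Bn_w(z\hbar^{-\dw''/2})$ on $K(\cM(\dv,\dw'))$. As $\dw''$ is arbitrary, $\Bn_w$ does not depend on $z$ there.
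\end{proof}

\section{Determination of the constant}

\begin{Theorem}\label{comparison}
For every quiver, every generic $\theta$, and all $\dv$, $\dw$ and $w$, we have $\Bg_w=\Bn_w$ on $K(\cM(\dv,\dw))$.
\end{Theorem}

\begin{proof}
We first compare products along a path, and then separate the walls. Fix a generic path from $-\nabla_0$ to $-\nabla_0-\Lb$. Proposition \ref{capping}, equation (\ref{periodic}) and Lemma \ref{vacuum} give
\begin{equation}\label{scalar}
\Bg_{w_n}^{m_n}\cdots\Bg_{w_1}^{m_1}=(\ver^{-\nabla_0-\Lb})^{-1}\ver^{-\nabla_0}=c(\dv,\dw)\ \Bn_{w_n}^{m_n}\cdots\Bn_{w_1}^{m_1},
\end{equation}
where $c(\dv,\dw)$ is an integral series with constant term $1$. By Lemma \ref{extra}, the same list of walls may be used on the right for all smaller dimension vectors. We prove that $c(\dv,\dw)=1$ for all $\dw$ by induction on $\dv$. For $\dv=0$, all the operators equal $1$.

\emph{Step 1: an additivity relation.} Let $\dv\ne0$. Put $r(\dw)=\dim K(\cM(\dv,\dw))$ and
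$$
g(\dw)=r(\dw)\log c(\dv,\dw),
$$
with $g(\dw)=0$ if the variety is empty. Take the logarithm of the determinant of the second equality in (\ref{scalar}), for $\dw=\dw'+\dw''$. Apply Theorem \ref{determinant} to the two vertex functions, and Proposition \ref{OSfacts}(2) to each $\Bn_{w_i}$, using $\det J_\pm=\det J'_\pm=1$. The shifts of $z$ on the two sides agree. By induction, the contributions of all $X_\beta$ with $0<\beta<\dv$ cancel. The components $\beta=0$ and $\beta=\dv$ leave
$$
\lim_{u^{\pm1}\to\infty}g_d(\dw'+\dw'')=\hbar^{\mp d\cdot\dw''/2}g_d(\dw')+\hbar^{\pm d\cdot\dw'/2}g_d(\dw'').
$$
Now $g_d(\dw'+\dw'')$ is a Laurent polynomial in $u$ with finite limits at both ends, so it does not depend on $u$. Thus
\begin{equation}\label{additive}
g_d(\dw'+\dw'')=\hbar^{-d\cdot\dw''/2}g_d(\dw')+\hbar^{d\cdot\dw'/2}g_d(\dw'').
\end{equation}

\emph{Step 2: divisibility.} Suppose some $g_d(\dw)$ is nonzero, and choose such a $d$ with $\pr{\theta}{d}$ minimal over all framings. Then $g_d(\dw)=r(\dw)\,c_d(\dv,\dw)$ for every $\dw$. So $g_d(\dw)$ is a Laurent polynomial over $\mathbb{Z}$ whose coefficients are divisible by $r(\dw)$.

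Let $d\cdot\dw\ne0$ and $r(\dw)>0$. Iterate (\ref{additive}) for $k$ copies of $\dw$, and then give all the copies the same framing parameters. This yields
$$
g_d(k\dw)=g_d(\dw)\sum_{j=1}^k\hbar^{(2j-k-1)\,d\cdot\dw/2}.
$$
The sum consists of distinct monomials with coefficient $1$. By Gauss's lemma, $r(k\dw)$ divides every coefficient of $g_d(\dw)$. On the other hand, $r(k\dw)\ge k\,r(\dw)\ge k$, because the torus scaling the $k$ copies has $k$ fixed components isomorphic to $\cM(\dv,\dw)$. Since $k$ is arbitrary, $g_d(\dw)=0$.

If $d\cdot\dw'=0$, choose $\dw''$ with $d\cdot\dw''\ne0$. Then (\ref{additive}) gives $g_d(\dw')=0$ as well. This contradicts the choice of $d$. Hence $c(\dv,\dw)=1$.

\emph{Step 3: individual walls.} Given a wall, choose $\Lb$ and a generic $s_0\in-\nabla_0$ so that the straight segment from $s_0$ to $s_0-\Lb$ crosses it. This is possible because rational directions are dense. Let $s_j\in w_j$ be the crossing points.

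Suppose that $\Bg_{w_j}\ne\Bn_{w_j}$ for some $j$. Among the degrees in which some pair differs, choose $d$ with $\pr{\theta}{d}$ minimal. By Theorem \ref{wallformula} and Proposition \ref{OSfacts}(1),
$$
(\Bg_{w_j}-\Bn_{w_j})_d=b_j\,q^{-\pr{s_j}{d}}
$$
with $b_j$ independent of $q$. The coefficient of $z^d$ in (\ref{scalar}) now gives $\sum_jm_jb_j\,q^{-\pr{s_j}{d}}=0$.

If $b_j\ne0$, then $\pr{\cdot}{d}$ is constant on $w_j$, since $s_j$ may be replaced by any nearby point of $w_j$ in the displayed formula. The segment is transverse to $w_j$, so $\pr{\Lb}{d}\ne0$. The numbers $\pr{s_1}{d},\dots,\pr{s_n}{d}$ are then pairwise distinct, and the sum cannot vanish. This contradiction finishes the proof.
\end{proof}

Together with Lemma \ref{vacuum}, this proves Theorem \ref{introB}.

\begin{Remark}\label{gap}
The normalization cannot be dropped in general. Take the quiver with one vertex and no edges, and the stability condition opposite to the standard one. In each nonconstant term of $\Ba_w$, the operator that acts first raises $\dv$. Since $\cM(2,1)$ is empty, $\Ba_w=1$ on $K(\cM(1,1))$. But $\Bg_w\ne1$ there, by Example \ref{projective} and its transpose. So $\const_X\ne1$.

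The exotic solutions of \cite{D} are related by products of the $\Ba_w$, so they satisfy (\ref{periodic}) with an extra factor $\const_X$ on the right. They can therefore agree with $(\Omega^\nabla)^\chi$ for all alcoves only if $\const_X=1$. The constant enters the argument of \cite{D} in Lemma 3.2.6, which needs $\const_X(zq^s)$ to be bounded as $q\to0$ for anti-ample $s$. Lemma 3.1.18 there treats only $s=0$. Theorem \ref{comparison} shows that \cite[Theorem 1.0.2]{D} is true as stated for the standard stability condition. It holds for every generic stability condition once $\Ba_w$ is replaced by $\Bn_w$ and $\const_X$ by $1$.
\end{Remark}

\renewcommand{\bibname}{References}
\end{document}
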